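\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,fullpage}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\newtheorem{fact}[theo]{Fact}
\newtheorem{problem}[theo]{Problem}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem*{conv}{Convention}

\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\defini}{\textbf}
\newcommand{\Tame}{\mathsf{Tame}}
\newcommand{\Rail}{\mathsf{Rail}}
\newcommand{\Rung}{\mathsf{Rung}}

\title{Monotone paths of visible lattice points with bounded runs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colour $(x,y)\in\Z^2$ white if $x$ and $y$ are coprime. In 1980, Erd\H{o}s asked whether some infinite white path, all of whose steps go right or up, changes direction after a bounded number of steps. We prove that such a path exists. We start from the staircase of long white lines used by Le Fourn, Liu and Martineau for the random coprime colouring. We replace the lines by thin diagonal strips, and move from strip to strip by an induction on scales.
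\end{abstract}

\maketitle

\section{Introduction}

A point $(x,y)$ of $\Z^2$ is \defini{visible}, or \defini{white}, if $\gcd(x,y)=1$. It is \defini{black} otherwise. A \defini{path} is a finite or infinite sequence of points in which every step is $(1,0)$ or $(0,1)$, so all our paths are monotone. A \defini{run} is a sequence of consecutive equal steps. An \defini{$L$-path} is a path with no run of more than $L$ steps.

Can one walk to infinity on white points? The row $y=1$ shows that one can. Stewart found a less degenerate walk, which joins the pairs $(p_n,p_{n+1})$ of large consecutive primes \cite[p.~114]{erdos}. Its runs are gaps between primes, so they are unbounded. In the same place, Erd\H{o}s asks the following question, which is recorded under Problem~1212 in \cite{bloom}.

\begin{problem}[Erd\H{o}s]\label{problem}
Is there, for some $L$, an infinite white $L$-path?
\end{problem}

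The answer is yes.

\begin{theo}[Bounded runs]\label{thm:main}
For some $L$, there is an infinite white $L$-path starting at $(1,1)$.
\end{theo}

We also control where the path goes, with a bound on the runs that does not depend on the chosen trajectory.

\begin{theo}[Prescribed drift]\label{thm:drift}
There is a constant $L$ with the following property. For every irrational $\theta\in(0,1)$, there is an infinite white $L$-path along which $x-y\sim(x+y)^\theta$.
\end{theo}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:drift}. Indeed, for any large prime $q$, the path of Theorem~\ref{thm:drift} visits a point $(q,y)$ with $0<y<q$. This point is reached from $(1,1)$ by two white runs meeting at $(q,1)$.

\begin{rema}
Our value of $L$ is enormous. We do not determine the optimal one, which is at least $6$ by Fact~\ref{fact:six}. Erd\H{o}s also asks for paths that avoid the points with two prime coordinates. This is a separate question, not addressed here.
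\end{rema}

\begin{conv}
The letter $p$ always denotes a prime. The length $|K|$ of an interval of integers $K$ is $\max K-\min K$. Its interior is $K$ without its two endpoints.
\end{conv}

Section~\ref{sec:context} gives the context and the plan of the argument. Section~\ref{sec:reduction} reduces Theorem~\ref{thm:drift} to two claims, one about travelling along diagonal strips and one about crossing them. These are proved in Sections~\ref{sec:stations} and~\ref{sec:crossing}.

\section{Motivations and context}\label{sec:context}

\subsection{What is known about white paths?}
Herzog and Stewart \cite{herzog} determined which finite patterns of white and black points occur. In particular, there are arbitrarily large black squares. Vardi \cite{vardi} proved that the infinite white cluster has a positive density, using rows and columns indexed by integers without small prime factors.

The colouring seen from a random point was described in \cite{pleasants,martineau}. Le Fourn, Liu and Martineau \cite{LLM} gave an elementary proof that this random colouring percolates. They show by a second moment computation that rectangles are crossed by straight white lines, and they assemble these lines into an infinite staircase. All these constructions use longer and longer straight lines, and we know of no earlier one with bounded runs.

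Sieved sets may also fail to percolate: a recent preprint \cite{moat} proves that there is no walk to infinity with bounded steps on the Gaussian primes.

\subsection{What can replace the white lines?}
The idea we take from \cite{LLM} is that only one residue class per prime threatens a given line. Long white lines can therefore be found by a one-dimensional sieve, and then glued into a staircase. We apply it to strips $c\le x-y\le c+18$, in which runs are automatically bounded. This creates three difficulties.

First, every small prime blackens points in every such strip. We get around these points by an explicit construction.

Second, each strip is eventually blocked, so we have to change strips, and the region between two good strips may be arithmetically bad. We cross it by an induction on scales. The second moment argument of \cite{LLM} reappears there, to cross the diagonals $x-y=k$ for which $k$ has many prime factors. The scheme is inspired by renormalisation arguments for percolation with line defects \cite{hoffman,KSV,HSST}, but uses no result from them.

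Third, our colouring is deterministic, and the largest primes are out of reach of the sieve. We control them with an auxiliary polynomial, in the spirit of Coppersmith's method \cite{coppersmith}.

\subsection{Some values of $L$ that do not work}

\begin{fact}\label{fact:six}
There is no infinite white $5$-path.
\end{fact}

\begin{proof}
Suppose there is one. A maximal run contains two consecutive values of its moving coordinate, so its fixed coordinate is odd. Apart from the first one, maximal runs therefore have even length. They contain three consecutive values, so their fixed coordinate is coprime to $6$.

Two integers coprime to $6$ that are not consecutive among such integers differ by at least $6$. Hence the path eventually turns at every row and column coprime to $6$. It is then periodic with period $(6,6)$ and contains a run of length $4$. Some vertex of this run satisfies $5\mid x-y$. One of its translates by a positive multiple of $(6,6)$ lies in $5\Z^2$, a contradiction.
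\end{proof}

\section{Reduction to crossing of strips}\label{sec:reduction}

The \defini{time} of $v=(x,y)$ is $t(v)=x+y$ and its \defini{level} is $k(v)=x-y$. Each step of a path increases time by $1$ and changes the level by $\pm1$. If $v\in p\Z^2$, then $p$ divides $t(v)$ and $k(v)$.

We write $I\times K$ for the set of points with time in $I$ and level in $K$. It is an \defini{$\ell$-box} if $I$ and $K$ are intervals of length at most $\ell$. A set is \defini{$(\ell,n)$-sparse} if it has at most $n$ points in every $\ell$-box. We will often use that an $\ell$-box contains at most one point of $p\Z^2$ when $p>\ell$. Let
\[
V_z:=\Z^2\setminus\bigcup_{p\le z}p\Z^2 .
\]

A path \defini{crosses} an interval of levels $K$ upwards if it goes from level $\min K$ to level $\max K$ while staying in $K$. Downward crossings are defined likewise. Exchanging $x$ and $y$ exchanges the two notions and preserves $V_z$. Two intervals are \defini{separated} if some integer lies strictly between them.

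\subsection{Staircases and ladders}
Say that two paths \defini{cut each other} during a time interval $J$ if the difference of their levels takes both a positive and a negative value during $J$.

\begin{lemm}[Staircase]\label{lem:staircase}
Let $\gamma_0,\gamma_1,\dots$ be a finite or infinite sequence of $L$-paths. Assume that $\gamma_{i-1}$ and $\gamma_i$ cut each other during $J_i$, where $\max J_i\le\min J_{i+1}$. Then there is an $L$-path that follows a portion of each $\gamma_i$ in turn. It starts where $\gamma_0$ starts. It ends where the last path ends if the sequence is finite, and is infinite otherwise.
\end{lemm}

\begin{proof}
The difference of levels is even and changes by $0$ or $\pm2$ at each step. By symmetry, we may assume that there are times $s<s'$ in $J_1$ such that $\gamma_0$ is below $\gamma_1$ at time $s$, is above it at time $s'$, and coincides with it in between. The step of $\gamma_0$ leaving time $s$ raises the level. The step of $\gamma_1$ arriving at time $s'$ lowers it.

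Switch from $\gamma_0$ to $\gamma_1$ between $s$ and $s'$. A run of the new path contained in neither $\gamma_0$ nor $\gamma_1$ would contain both of these steps, which is impossible. The new path agrees with $\gamma_1$ from time $s'$ on, so we can iterate.
\end{proof}

We always use this lemma with paths that are alternately ``rails'' and ``rungs''. A rail is a path confined to an interval of levels, and a rung is a crossing. Suppose that a rung crosses $K$, and meets in this order two separated intervals $A$ and $A'$ of the interior of $K$. Take rails in $A$ and $A'$ that are defined whenever the rung is. Then the rung cuts the first rail, and afterwards the second one.

Our first claim provides rails.

\begin{claim}\label{claim:stations}
There is a constant $\beta\ge1$ such that the following holds for all large $z$. There is a family of pairwise separated intervals of length $18$, called \defini{$z$-stations}, such that:
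\begin{enumerate}
\item for every $z$-station, $V_z$ contains a bi-infinite path whose levels stay in it;
\item every interval of length $h\ge z^\beta$ contains at least $h(\log z)^{-20}$ of the $z$-stations.
\end{enumerate}
\end{claim}

The paths in (1) are automatically $18$-paths. From now on, $L\ge18$.

Our second claim provides rungs. Call a level \defini{$z$-tame} if it is divisible by at most $2\log z$ primes $p\le z$. Call an interval $z$-tame if all its levels are.

\begin{claim}\label{claim:tame}
There is $L$ such that the following property holds for all large $z$.

$\Tame(z)$: if $K$ is a $z$-tame interval with $e^{\sqrt{\log z}}\le|K|\le z$, then during every time interval of length $|K|^5$, the interval $K$ is crossed in each direction by an $L$-path lying in $V_z$.
\end{claim}

Rails and rungs together withstand the removal of a sparse set.

\begin{lemm}[Ladder]\label{lem:ladder}
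Let $K$ be an interval whose interior contains $2n+2$ of the $z$-stations. Assume that during every time interval of length $\Lambda$, it is crossed in each direction by an $L$-path lying in $V_z$. Let $O$ be $(\ell,n)$-sparse, where $\ell\ge\max(|K|,2(n+1)(\Lambda+1))$.

Then, for every bounded time interval $I$, the set $V_z\setminus O$ contains an $L$-path defined throughout $I$ with levels in $K$.
\end{lemm}

\begin{proof}
Cut time into consecutive intervals $J_i$ of $(n+1)(\Lambda+1)$ integers each. During $J_i$, there are $n+1$ disjoint crossings of $K$, which we take upward for even $i$ and downward for odd $i$. They lie in a common $\ell$-box, so one of them avoids $O$.

Likewise, one of the $n+1$ upper stations (for even $i$) or lower stations (for odd $i$) carries a path avoiding $O$ during $J_i\cup J_{i+1}$. Apply Lemma~\ref{lem:staircase}.
\end{proof}

\subsection{Large primes do not gather}

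\begin{lemm}\label{lem:poly}
Let $\alpha>1$ be irrational and let $\varepsilon>0$. There is $n$ such that the following holds for all large $X$. The set of points of $[X^\alpha/2,2X^\alpha]\times[X,2X]$ that lie in $p\Z^2$ for some $p>X^\varepsilon$ is $(\ell,n)$-sparse, where $\ell=\exp((\log X)^{2/3})$.
\end{lemm}

\begin{proof}
Take $m$ so large that $n+1:=\binom{m+2}2-1$ satisfies $\varepsilon(n+1)>\alpha m$. Suppose that an $\ell$-box contains $n+1$ points of the set. Denote their times and levels by $(t_j,k_j)$, for $0\le j\le n$. The corresponding primes $p_j$ are distinct, since they exceed $\ell$.

There is a nonzero integer polynomial $F$ in two variables, of degree at most $m$, that vanishes at all the points $(t_0-t_j,k_0-k_j)$. Indeed, there are more coefficients than equations. By Cramer's rule, we may take its coefficients of size at most $\ell^{O(1)}=X^{o(1)}$.

Modulo $p_j$, we have $(t_0,k_0)\equiv(t_0-t_j,k_0-k_j)$. Hence $\prod_jp_j$ divides $F(t_0,k_0)$. As
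\[
|F(t_0,k_0)|\le X^{\alpha m+o(1)}<X^{\varepsilon(n+1)}<\textstyle\prod_jp_j,
\]
we get $F(t_0,k_0)=0$. But a nonzero term $c\,t_0^ik_0^j$ of $F(t_0,k_0)$ has size $X^{\alpha i+j+o(1)}$. These exponents are distinct because $\alpha$ is irrational, so one term dominates the sum of the others. This is a contradiction.
\end{proof}

\subsection{The infinite staircase}

\begin{proof}[Proof of Theorem~\ref{thm:drift}, assuming Claims~\ref{claim:stations} and~\ref{claim:tame}]
Take $L$ from Claim~\ref{claim:tame}. Set
\[
\alpha=1/\theta,\qquad \eta=\min\left(\tfrac12,\tfrac{\alpha-1}5\right),\qquad \varepsilon=\tfrac{\eta}{2\beta},
\]
and take $n$ from Lemma~\ref{lem:poly}. Let $X$ be a large integer. Every level in $[1,3X]$ is $3X$-tame, and every point of $V_{3X}$ on such a level is white. So Claim~\ref{claim:tame} provides white crossings of the subintervals of $[1,3X]$ of length at least $R:=\lceil e^{\sqrt{\log 3X}}\rceil$.

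Let $A=[X,X+\lfloor X^\eta\rfloor]$. By Claim~\ref{claim:stations} and the pigeonhole principle, some subinterval of $A$ of length $R$ contains $2n+2$ of the $X^\varepsilon$-stations in its interior. Apply Lemma~\ref{lem:ladder} with $z=X^\varepsilon$, with $\Lambda=R^5$, and with the sparse set of Lemma~\ref{lem:poly}. We obtain a white $L$-path with levels in $A$, defined at all times of $[X^\alpha/2,2X^\alpha]$.

Now start from a large $X_0$ and set
\[
h_i=\lfloor X_i^\eta\rfloor,\qquad X_{i+1}=X_i+2h_i,\qquad A_i=[X_i,X_i+h_i],\qquad J_i=[X_i^\alpha,X_{i+1}^\alpha).
\]
The previous paragraph gives a white rail in $A_i$ over $J_{i-1}\cup J_i$. The interval $K_i=[\min A_i-1,\max A_{i+1}+1]$ has length at most $4h_i$, while $J_i$ has length at least $X_i^{\alpha-1+\eta}\ge X_i^{6\eta}\ge(4h_i)^5$. So a white rung crosses $K_i$ upwards during $J_i$.

Lemma~\ref{lem:staircase} glues these rails and rungs into an infinite white $L$-path. Its level belongs to $K_i$ during $J_i$, so that $k\sim t^\theta$ along it.
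\end{proof}

\section{Thin strips contain long paths}\label{sec:stations}

This section proves Claim~\ref{claim:stations}. We need the following standard consequence of the fundamental lemma of sieve theory \cite[Theorem~2.5]{HR}.

\begin{lemm}\label{lem:fundamental}
For every $\kappa\ge1$, there are $\beta_\kappa\ge1$ and $c_\kappa>0$ such that the following holds for large $z$. For each $p\le z$, forbid at most $\min(\kappa,p-1)$ residue classes modulo $p$. Then every interval of length $h\ge z^{\beta_\kappa}$ contains at least $c_\kappa h(\log z)^{-\kappa}$ integers lying in no forbidden class.
\end{lemm}

The primes up to $19$ are too small for this lemma to help, and we treat them by hand.

\begin{lemm}\label{lem:explicit}
Let $c\equiv72\pmod{210}$ and $c\equiv-9\pmod{11\cdot13\cdot17\cdot19}$. Then $V_{19}$ contains a bi-infinite path with levels in $[c,c+18]$.
\end{lemm}

\begin{proof}
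In this proof, $(u,y)$ stands for the point $(c+u,y)$. We set $h=u-y$, so the strip is $0\le h\le18$. In this strip, the points to avoid are the following ones:
\begin{itemize}
\item for $p\in\{2,3\}$, those with $p\mid u$ and $p\mid y$;
\item for $p=5$, those with $u\equiv3$ and $y\equiv0$ modulo $5$;
\item for $p=7$, those with $h\in\{5,12\}$ and $7\mid y$;
\item for $p\in\{11,13,17,19\}$, those with $h=9$ and $p\mid y$, or equivalently $h=9$ and $p\mid c+u$.
\end{itemize}

Consider two paths of period $(30,30)$, given by their corners. The \emph{low path} is
\begin{gather*}
(1,1),(5,1),(5,5),(7,5),(7,7),(11,7),(11,11),(13,11),(13,13),(17,13),\\
(17,17),(19,17),(19,19),(25,19),(25,23),(29,23),(29,29),(31,29),(31,31),
\end{gather*}
and satisfies $0\le h\le6$. The \emph{high path} is
\begin{gather*}
(17,1),(17,7),(25,7),(25,11),(29,11),(29,19),\\
(37,19),(37,23),(41,23),(41,31),(47,31),
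\end{gather*}
and satisfies $10\le h\le18$.

All these coordinates are coprime to $6$, so both paths avoid the primes $2$ and $3$. They avoid $5$, because only two runs need checking: $(5,5)\to(7,5)$ and $(13,11)\to(13,13)$. They avoid $11$, $13$, $17$ and $19$, because $h\ne9$.

We turn to $7$. The low path has $h=5$ exactly when it passes through $(24,19)$, $(25,20)$, $(28,23)$ or $(29,24)$, up to its period. Modulo $(210,210)$, its bad points are therefore
\[
(54,49),\quad(89,84),\quad(145,140),\quad(208,203).
\]
We remove the first two by the detours
\[
(49,47)\to(55,47)\to(55,49)\qquad\text{and}\qquad(89,83)\to(91,83)\to(91,89).
\]
These satisfy $h\le8$ and use rows $y$ and columns $c+u$ coprime to $210$. The modified low path lies in $V_{19}$ from $(209,203)$ to $(349,349)$.

The high path has $h=12$ at points with $y\equiv1,5,7,17,19,29\pmod{30}$. Its bad points thus have $y\equiv91,35,7,77,49,119\pmod{210}$. So it lies in $V_{19}$ for $120\le y\le216$.

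It remains to pass from one path to the other. Five horizontal segments lead from the low path to the high one:
\begin{gather*}
(121,121)\to(137,121),\qquad(127,127)\to(137,127),\qquad(131,131)\to(145,131),\\
(137,137)\to(149,137),\qquad(139,139)\to(149,139).
\end{gather*}
Five vertical segments lead back:
\begin{gather*}
(209,199)\to(209,203),\qquad(211,199)\to(211,209),\qquad(217,199)\to(217,215),\\
(221,203)\to(221,217),\qquad(227,211)\to(227,223).
\end{gather*}
The five rows are coprime to $210$. So are the five columns, for which $c+u\equiv71,73,79,83,89$. Hence only $11$, $13$, $17$ and $19$ can block these segments.

Translate everything by any multiple of $(210,210)$. Any two of the five rows differ by an even number at most $18$, so each of these four primes divides at most one of them. One of the five horizontal segments therefore lies in $V_{19}$. The same holds for the vertical ones. Using such segments in each period, we alternate between the valid portions of the two paths.
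\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:stations}]
Declare $[c,c+18]$ to be a $z$-station if $c$ satisfies the congruences of Lemma~\ref{lem:explicit} and no prime $p\in(19,z]$ divides any of $c,\dots,c+18$. Such primes cause no black point in the strip, which gives~(1).

The congruences put $c$ in one class modulo $\prod_{p\le19}p$. In this progression, each prime $p\in[23,z]$ forbids $19<p$ classes. So Lemma~\ref{lem:fundamental} gives~(2), with $\beta=\beta_{19}+1$.
\end{proof}

\section{Tame strips are crossed quickly}\label{sec:crossing}

\subsection{Statement of the induction}
We prove Claim~\ref{claim:tame} together with two other properties. Set
\begin{gather*}
\delta=10^{-5},\qquad a=10^{-3},\qquad b=\tfrac1{50},\\
N(z)=\lfloor z^a\rfloor,\qquad w(z)=\lceil e^{(\log z)^3}\rceil,\qquad W(z)=\lceil e^{(\log z)^4}\rceil,\qquad T(z)=\lceil e^{z^\delta}\rceil .
\end{gather*}
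Like $\Tame(z)$, the next two properties depend on $L$. They make no tameness assumption.

\medskip
\noindent$\Rail(z)$: let $A$ be an interval of levels of length $w(z)$, let $I$ be a bounded time interval, and let $O$ be $(z^b,N(z))$-sparse. Then $V_z\setminus O$ contains an $L$-path defined throughout $I$ with levels in $A$.

\medskip
\noindent$\Rung(z)$: let $1\le n\le N(z)$, let $K$ be an interval of levels of length at most $W(z)$, and let $I$ be a time interval of length $T(z)$. Then there is a set $\Gamma\subset V_z\cap(I\times K)$ such that:
\begin{itemize}
\item $\Gamma$ has at most $n^2z^\delta$ points on each level;
\item for every $(n^2z^\delta,n)$-sparse set $O$, some $L$-path of $\Gamma\setminus O$ crosses $K$ upwards.
\end{itemize}

\medskip
Since $N(z)^2z^\delta\le z^b$, the case $n=N(z)$ of $\Rung(z)$ handles every $(z^b,N(z))$-sparse set. By symmetry, it suffices to prove $\Tame(z)$ for upward crossings.

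In the next three lemmas, the meaning of ``large'' does not depend on $L$.

\begin{lemm}\label{lem:rail}
For large $z$, $\Tame(z)$ implies $\Rail(z)$.
\end{lemm}

\begin{lemm}\label{lem:base}
For large $z$ and $L\ge z$, both $\Tame(z)$ and $\Rung(z)$ hold.
\end{lemm}

\begin{lemm}\label{lem:step}
Let $Z$ be large and let $z=(\log Z)^{10000}$. Then $\Rail(z)$ and $\Rung(z)$ together imply $\Tame(Z)$ and $\Rung(Z)$.
\end{lemm}

\begin{proof}[Proof of Claim~\ref{claim:tame}, assuming these lemmas]
Take $z_0$ large enough for the three lemmas, and such that $(\log Z)^{10000}\le Z/2$ for $Z\ge z_0$. Define $z_1>z_0$ by $(\log z_1)^{10000}=z_0$, and set $L=\lceil z_1\rceil$.

By Lemmas~\ref{lem:base} and~\ref{lem:rail}, the three properties hold on $[z_0,z_1]$. If $Z>z_1$, then $(\log Z)^{10000}\in[z_0,Z/2]$. So Lemmas~\ref{lem:step} and~\ref{lem:rail} extend the three properties to all $Z\ge z_0$ by induction.
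\end{proof}

\subsection{Proof of Lemma~\ref{lem:rail}}
Write $N=N(z)$, $r=\lceil\log z\rceil$ and $R=\lceil N(\log z)^{21}\rceil$. A level that is not $z$-tame is divisible by a product of $r$ distinct primes $p\le z$. The number of such levels in $A$ is thus at most
\[
\frac{|A|}{r!}\Big(\sum_{p\le z}\frac1p\Big)^r+2z^r\le\frac{|A|}z .
\]

Cover $A$ by at most $2|A|/R$ subintervals of length $R$, each level lying in at most three of them. Those that are not tame meet $O(R|A|/z)$ stations in total, whereas $A$ contains at least $|A|(\log z)^{-20}$ stations. Some tame subinterval $K$ therefore meets at least $\frac14R(\log z)^{-20}\ge2N+4$ stations. All but two of these lie in its interior.

By $\Tame(z)$, Lemma~\ref{lem:ladder} applies to $K$ with $n=N$ and $\Lambda=R^5$. Indeed, $2(N+1)(R^5+1)=z^{6a+o(1)}\le z^b$.\qed

\subsection{A short interval of translations looks random}
Let $\cP$ be a set of primes not exceeding $Z$. Let $s$ be uniform among $\Lambda$ consecutive integers, and denote its law by $\P$. We compare $\P$ with the \defini{ideal law} $\P^*$, under which the residues of $s$ modulo the primes of $\cP$ are uniform and independent. The following lemma is a form of Brun's pure sieve.

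\begin{lemm}\label{lem:brun}
Let $\Omega_p\subset\Z/p\Z$ satisfy $\sum_{p\in\cP}|\Omega_p|/p\le\mu$. Let $E$ be the event that $s\notin\Omega_p$ for all $p\in\cP$ and that $s$ has prescribed residues modulo some of these primes (possibly none). Then, for every integer $r\ge1$,
\[
|\P(E)-\P^*(E)|\le\frac{2\mu^r}{r!}+\frac{2Z^{2r}}\Lambda .
\]
\end{lemm}

\begin{proof}
If a prescribed residue lies in its $\Omega_p$, then $E$ is empty. Otherwise, we may take $\Omega_p=\varnothing$ for the primes with a prescribed residue.

Let $S_j$ be the sum, over all sets of $j$ primes, of the probability that the prescribed residues are attained and that $s\in\Omega_p$ for these $j$ primes. Define $S_j^*$ likewise with $\P^*$. The probability of a residue class differs from its density by at most $1/\Lambda$, and $S_j$ involves at most $Z^{2j}$ classes. Hence $|S_j-S_j^*|\le Z^{2j}/\Lambda$. Moreover, $S_r^*\le\mu^r/r!$.

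The Bonferroni inequalities give $|\P(E)-\sum_{j<r}(-1)^jS_j|\le S_r$, and the same for $\P^*$. The result follows.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:base}}
Here runs of length $z$ are allowed, so we can use straight lines as in \cite{LLM}.

\subsubsection{Tame strips}
Let $K$ be as in $\Tame(z)$, of length $R$. At most $2(R+1)\log z=R^{1+o(1)}$ primes $p\le z$ divide a level of $K$. Iwaniec \cite{iwaniec} proved that, given $r\ge2$ primes, any $C(r\log r)^2$ consecutive integers include one that is divisible by none of them, where $C$ is absolute. So any $R^3$ consecutive integers include a $y$ divisible by none of our primes. The segment $\{(y+k,y):k\in K\}$ then lies in $V_z$ and crosses $K$. Its length is $R\le L$, and we can choose $y$ so that it falls in the given time interval.

\subsubsection{Arbitrary strips}
Let $n$, $K$ and $I$ be as in $\Rung(z)$. Set $h=\lfloor z^\delta/100\rfloor$ and $u=(n+1)h$. Pick $(x_0,y_0)$ with level $\min K-2u$ and time $\min I$ or $\min I+1$. For $0\le j\le W(z)+2$, the $j$-th \emph{column group} and \emph{row group} are
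\[
[x_0+3ju,\,x_0+(3j+1)u)\qquad\text{and}\qquad[y_0+ju,\,y_0+(j+1)u).
\]
Cut each group into $n+1$ \emph{windows} of $h$ integers. There are at most $W(z)^2$ windows.

Let $z_*=z^{\delta/(2\beta_1)}$ and $Q=\prod_{p\le z_*}p\le4^{z_*}$. Let $s$ be uniform in $\{0,\dots,\Lambda-1\}$, where $\Lambda=\lceil\exp(z^{\delta/2})\rceil$. We show that, for some $s$, every window shifted by $sQ$ contains an integer with no prime factor $p\le z$.

Fix a window and set $m=\lceil(\log z)^5\rceil$. By Lemma~\ref{lem:fundamental} and the pigeonhole principle, the window contains integers $u_1,\dots,u_m$ with no prime factor $p\le z_*$ and with mutual distances less than $z_*$. Say that $p\in\cP:=\{p:z_*<p\le z\}$ \emph{hits} $u_i$ if $p\mid u_i+sQ$. Each prime hits at most one $u_i$.

Under $\P^*$, condition on which primes hit which of $u_1,\dots,u_{i-1}$. The probability that $u_i$ is not hit is then at least $\prod_{p\in\cP}(1-\frac1{p-m})$. By Mertens' theorem, this exceeds a constant $c>0$. So the $\P^*$-probability that all $u_i$ are hit is at most $(1-c)^m$.

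Expand this event by inclusion--exclusion into $2^m$ terms. Apply Lemma~\ref{lem:brun} to each of them, with $\mu=O(m)$ and $r=\lceil(\log z)^6\rceil$. The $\P$-probability is thus at most $(1-c)^m+2^me^{-r}=o(W(z)^{-2})$. A union bound over the windows gives the desired $s$.

Translate the whole picture by $(sQ,sQ)$. Levels are unchanged, and times stay in $I$ since $2Q\Lambda+W(z)^2<T(z)$. Each window now provides a row or a column contained in $V_z$. For each $j$, we form two families of $n+1$ disjoint segments:
\begin{itemize}
\item the rows of group $j$, taken across the column groups $j$ and $j+1$;
\item the columns of group $j+1$, taken across the row groups $j$ and $j+1$.
\end{itemize}
Each family lies in a $5u$-box, and $5u\le n^2z^\delta$. So an $(n^2z^\delta,n)$-sparse set misses one segment in each family. These segments form a staircase from below $K$ to above $K$, with runs at most $4u\le L$.

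Let $\Gamma$ be the part of the union of all families that has levels in $K$. Each level meets at most five families, so $\Gamma$ has at most $5(n+1)\le n^2z^\delta$ points on it.\qed

\subsection{Proof of Lemma~\ref{lem:step}: tame strips}
From now on, $\log Z=z^{0.0001}$, $N=N(z)$ and $\cP=\{p:z<p\le Z\}$. Note that $W(z)\le T(z)=\lceil\exp((\log Z)^{0.1})\rceil$.

Let $K$ be $Z$-tame, of length $R\in[e^{\sqrt{\log Z}},Z]$, and let $I$ have length $R^5$. Let $O$ be the set of points with level in $K$ that lie in $p\Z^2$ for some $p\in\cP$. Set $n=\lceil5\log R/\log z\rceil\le N$.

We count the $n$-tuples of distinct points of $O$ that lie in a common $z^b$-box and whose first point has its time in $I$. There are $R+1$ choices for the level of the first point. There are at most $9z^{2b}$ choices for the position of each other point relative to it. By tameness, there are at most $2\log Z$ choices for the prime of each point.

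These primes are distinct. They determine the abscissa of the first point modulo an integer larger than $z^n\ge R^5$, so they determine the tuple. The number of tuples is thus at most
\[
(R+1)(18z^{2b}\log Z)^n\le(R+1)z^{n/20}\le R^{3/2}.
\]
Hence $I$ has a subinterval $I'$ of length $R^3$ such that $O\cap(I'\times K)$ is $(z^b,N)$-sparse.

Pick separated intervals $A_1<\dots<A_m$ of length $w(z)$ in the interior of $K$, close enough to one another that the intervals
\[
[\min K,\max A_1+1],\qquad[\min A_i-1,\max A_{i+1}+1],\qquad[\min A_m-1,\max K]
\]
have length at most $W(z)$. By $\Rail(z)$, each $A_i$ carries a rail over $I'$ in $V_z\setminus O$. By $\Rung(z)$, the displayed intervals are crossed by rungs in $V_z\setminus O$, during successive time intervals of length $T(z)$. These fit in $I'$, because $(m+1)(T(z)+1)\le R^3$. Lemma~\ref{lem:staircase} now gives a crossing of $K$ in $V_Z$.\qed

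\subsection{Proof of Lemma~\ref{lem:step}: arbitrary strips}
Let $n$, $K$ and $I$ be as in $\Rung(Z)$. Let $K'$ be $K$ extended by $W(Z)$ on both sides. Without tameness, the primes of $\cP$ may blacken most of a level. We first show that such levels are few. We then cross them by a second moment argument.

\subsubsection{Heavy levels}
The \defini{weight} of a level $k$ is $\sigma(k)=\sum_{p\in\cP,\ p\mid k}1/p$. A level of $K'$ is \defini{heavy} if $\sigma(k)>z^{-3b}$, and \defini{light} otherwise.

Let $k_1,\dots,k_h$ be distinct levels of $K'$, with $h\le z^{4b}$. A prime dividing $j$ of them divides $\binom j2\ge j-1$ of their differences, and each difference has at most $\log|K'|\le2z^{0.0004}$ prime factors in $\cP$. Therefore
\[
\sum_{i=1}^h\sigma(k_i)\le\sum_{p\in\cP}\frac1p+\frac{h^2\log|K'|}z\le\log z .
\]
Consequently, there are fewer than $z^{4b}$ heavy levels, and their total weight is at most $\log z$.

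\subsubsection{The layout}
Cut $K'$ into blocks of length $w(z)$. Keep every other block, and discard those that contain a heavy level. In this way, we obtain separated intervals $A_1<\dots<A_m$ made of light levels, such that each
\[
K_i:=[\min A_i-1,\max A_{i+1}+1]
\]
lies in $K'$ and has length at most $W(z)$. Since $W(Z)$ is much larger than $nW(z)$, we can arrange that the $A_i$ form consecutive \emph{groups} of $n+1$ intervals, with the first group below $K$ and the last one above $K$. Call $K_i$ heavy if it contains a heavy level. There are $O(z^{4b})$ heavy $K_i$.

Set $M=\lceil z\exp(z^{3\delta})\rceil$. Starting from $\min I$, we subdivide time as follows.
\begin{itemize}
\item A \emph{slot} consists of $M$ consecutive disjoint intervals of length $T(z)$. It contains $\tau=M(T(z)+1)=Z^{o(1)}$ integers.
\item \emph{Stage} $j$ is a time interval $J_j$ devoted to going from group $j$ to group $j+1$. It consists of $2n+2$ consecutive \emph{attempts}.
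\item An attempt consists of $2n+1$ consecutive slots. They are assigned, in increasing order, to the intervals $K_i$ that link the $2n+2$ members of the two groups.
\end{itemize}
The stages are consecutive. Their union $I_0$ has length at most $W(Z)^2$.

Let $Q=\prod_{p\le z}p\le4^z$. Let $s$ be uniform in $\{0,\dots,\Lambda-1\}$, where $\Lambda=\lceil\exp(z^2)\rceil$. Define
\[
O_s=\{v\in\Z^2:\ v+(sQ,sQ)\in p\Z^2\text{ for some }p\in\cP\}.
\]
Translation by $(sQ,sQ)$ preserves levels and maps $V_z\setminus O_s$ onto $V_Z$. It maps times of $I_0$ into $I$, since $2Q\Lambda+W(Z)^2<T(Z)$. It thus suffices to construct $\Gamma$ inside $(V_z\setminus O_s)\cap(I_0\times K)$, for one value of $s$.

A prime $p\in\cP$ can put $v$ in $O_s$ only if $p\mid k(v)$. In that case, it does so for exactly one class of $s$ modulo $p$. We will apply Lemma~\ref{lem:brun} with $\mu\le z^{3\delta}$ and $r=\lceil z\rceil$, for which the error is at most $e^{-z}$.

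\subsubsection{Light levels}
Let $O_s^\flat$ be the set of points of $O_s\cap(I_0\times K')$ that lie on light levels. If it is not $(z^b,N)$-sparse, then some $N+1$ points of a $z^b$-box are put in $O_s^\flat$ by $N+1$ distinct primes.

Sum over the points and the primes. The ideal probabilities add up to at most
\[
W(Z)^4\,(9z^{2b}\cdot z^{-3b})^N=o(1),
\]
because $\log W(Z)\le2z^{0.0004}$ and $N=\lfloor z^{0.001}\rfloor$. There are at most $W(Z)^4(9z^{2b}Z)^{N+1}\le e^{z/2}$ terms, so the total error is also $o(1)$. Thus $O_s^\flat$ is $(z^b,N)$-sparse with probability $1-o(1)$.

On this event, $\Rail(z)$ gives a rail over $I_0$ in $V_z\setminus O_s$ within each $A_i$. Moreover, $\Rung(z)$ gives a crossing in $V_z\setminus O_s$ of each non-heavy $K_i$, during each of its slots.

\subsubsection{Crossing a heavy interval}
Fix a heavy $K_i$ and one of its slots. We prove that
\begin{equation}\label{eq:slot}
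\P(\text{no $L$-path of $V_z\setminus O_s$ crosses $K_i$ upwards during the slot})=O(z^{-1/2}).
\end{equation}

Set $n_0=\lceil(\log z)^4\rceil$ and $\ell_0=n_0^2z^\delta\le z^{2\delta}$. Apply $\Rung(z)$ with parameter $n_0$ in each of the $M$ intervals of the slot. This gives sets $\Gamma_1,\dots,\Gamma_M$, which do not depend on $s$.

Let $S_j$ be the set of points of $\Gamma_j$ on heavy levels, so that $|S_j|\le z^{4b}\ell_0\le z^{5b}$. Let $\xi_j$ be the indicator of the event $S_j\cap O_s=\varnothing$. This event says that $s$ avoids, for each $p\in\cP$, a set $\Omega_p^j$ of at most $z^{5b}$ classes. We have
\[
\sum_{p\in\cP}\frac{|\Omega_p^j|}p\le\sum_{v\in S_j}\sigma(k(v))\le\ell_0\log z\le\tfrac12z^{3\delta}.
\]
Hence $q_j:=\P^*(\xi_j=1)\ge\exp(-z^{3\delta})$, and $Mq_j\ge z$.

Let $j\ne j'$. The ratio $\E^*(\xi_j\xi_{j'})/(q_jq_{j'})$ is a product over $p\in\cP$. The factor at $p$ is at most $1$ if $\Omega_p^j$ and $\Omega_p^{j'}$ are disjoint, and at most $1+2z^{5b-1}$ in any case.

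If these two sets meet, then $p$ divides $t(v)-t(v')$ for some $v\in S_j$ and $v'\in S_{j'}$. This difference is nonzero and at most $\tau\le Z$ in absolute value. So this happens for at most $z^{10b}\log Z\le z^{11b}$ primes, and
\[
\E^*(\xi_j\xi_{j'})\le q_jq_{j'}\exp(2z^{16b-1})\le q_jq_{j'}(1+z^{-1/2}).
\]
The average $X=\frac1M\sum_j\xi_j/q_j$ therefore has ideal mean $1$ and ideal variance at most $z^{-1}+z^{-1/2}$. Passing from $\P^*$ to $\P$ changes its first two moments by at most $\exp(2z^{3\delta}-z)$. By Chebyshev's inequality, $\P(X\le\frac12)=O(z^{-1/2})$.

Next, let $\zeta_j$ be the indicator that $\Gamma_j\cap O_s^\flat$ is not $(\ell_0,n_0)$-sparse. Under $\P^*$ conditioned on $\xi_j=1$, the residues are still independent, and each class modulo $p$ has probability at most $2/p$. Bound $\zeta_j$ by a sum over $n_0+1$ points and distinct primes, as for light levels. Since $|\Gamma_j|\le\ell_0(W(z)+1)$, we obtain
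\[
\E(\xi_j\zeta_j)\le q_j\,|\Gamma_j|\,(18\ell_0^2z^{-3b})^{n_0}+e^{z/2}e^{-z}\le\frac{q_j}z .
\]
The term $e^{z/2}e^{-z}$ accounts for the passage from $\P^*$ to $\P$. By Markov's inequality, $Y=\frac1M\sum_j\xi_j\zeta_j/q_j$ satisfies $\P(Y\ge\frac12)\le2/z$.

With probability $1-O(z^{-1/2})$, we thus have $X>Y$. Then $\xi_j=1$ and $\zeta_j=0$ for some $j$. For this $j$, the set $\Gamma_j\cap O_s$ is $(\ell_0,n_0)$-sparse, so $\Gamma_j\setminus O_s$ contains a crossing. This proves \eqref{eq:slot}.

\subsubsection{Construction of $\Gamma$}
Call an attempt \emph{spoiled} if the event in \eqref{eq:slot} occurs for one of its slots assigned to a heavy interval. This has probability $O(z^{4b-1/2})$. By Markov's inequality, the probability that more than half of the attempts of a given stage are spoiled is also $O(z^{4b-1/2})$.

Only $O(z^{4b})$ stages involve a heavy interval, and $8b<\frac12$. We can therefore fix $s$ such that $O_s^\flat$ is $(z^b,N)$-sparse and every stage has at least $n+1$ unspoiled attempts.

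By Lemma~\ref{lem:staircase}, an unspoiled attempt of stage $j$ yields an $L$-path in $V_z\setminus O_s$. This path crosses the interval that goes from just below group $j$ to just above group $j+1$. For each $j$, we thus have two families of $n+1$ disjoint $L$-paths in $V_z\setminus O_s$:
\begin{itemize}
\item the rails of group $j$, restricted to $J_{j-1}\cup J_j$ (to a single stage for the first and last groups);
\item the paths given by $n+1$ unspoiled attempts of stage $j$.
\end{itemize}

A stage contains at most $12n^2\tau$ integers, and $48\tau\le Z^\delta$. So each family lies in an $n^2Z^\delta$-box. An $(n^2Z^\delta,n)$-sparse set therefore misses one path in each family. Lemma~\ref{lem:staircase} glues these paths into an $L$-path going from below $K$ to above $K$, which contains a crossing of $K$.

Let $\Gamma$ be the part of the union of all families that has levels in $K$. A level meets at most one rail and the attempts of at most two stages. So $\Gamma$ has at most $48n^2\tau\le n^2Z^\delta$ points on each level. This establishes $\Rung(Z)$, hence Lemma~\ref{lem:step}, and with it Claim~\ref{claim:tame} and Theorems~\ref{thm:main} and~\ref{thm:drift}.\qed

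\end{document}
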